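# Jump-Drift and Jump-Diffusion Processes in any dimension: the complete rate function at Level 2.5 and the cost of condensation on unstable invariant sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the large deviation principle for the empirical density, current and jump-flow of jump-diffusions on a compact manifold. The drift is any smooth vector field, the diffusion may degenerate arbitrarily, and the landing positions have a continuous density with respect to a fixed measure. The rate function equals the usual Level 2.5 functional on regular measures. It is larger in general, because a finite fraction of the time can condense on unstable invariant sets. In one dimension we compute the extra cost for any noise. For jump-drift processes in any dimension, it is the sum of the positive Lyapunov exponents minus the Kolmogorov–Sinai entropy, under a growth condition on the linearized flow that all structurally stable drifts satisfy. The same condensate completes the rate function for the excursions between jumps.

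## I. Introduction

Continuous motion interrupted by random jumps is a common model for neurons, soil moisture, prices and searches with resetting [1], and it underlies several Monte Carlo samplers. In one dimension, Monthus [2] gave two large deviation descriptions of a long trajectory: the Level 2.5 functional for the density, the current and the jump-flow, and a relative entropy for the excursions between jumps. Both are derived formally and concern smooth densities. Our aim is to prove them in any dimension and to find the terms that they omit.

For the first description, proofs exist for pure jump processes [3] and elliptic diffusions [4]. For jump-drift processes, the Donsker–Varadhan rate [5] of the empirical density was obtained in [6] for a class containing the one-dimensional zig-zag process. Arndt and Nyquist [7] recently proved an upper bound for a general class of position-velocity processes. Their matching lower bound needs an approximation hypothesis, which they verify for the one-dimensional zig-zag process. For abstract irreducible chains, the Donsker–Varadhan functional can fail [8], while lower bounds hold with its restriction to absolutely continuous measures and with the lower semicontinuous envelope of that restriction [9]. This theory does not evaluate the envelope.

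For the second description, macroscopic waiting times are known to add a linear cost in renewal and countable Markov renewal processes [10]. Renewal methods also apply to resetting [11]. Here a macroscopic excursion has a spatial profile as well, whose cost has to be determined. Without jumps and near a hyperbolic set, that cost is the defect in Pesin's entropy formula [12–14].

We obtain the following results.

- Theorem 1 gives matching bounds at Level 2.5 in any dimension, with no ellipticity or approximation hypothesis.
- Theorem 2 gives the rate function in closed form in one dimension, where the diffusion coefficient may vanish anywhere.
- Theorem 3 gives it in closed form for a large class of drifts in any dimension. This rests on a global formula for the volume of atypical orbits that does not assume hyperbolicity.
- Theorem 4 completes the rate function for excursions.

Section II defines the model. Theorem 1 is stated in section III and proved in section IV. Sections V and VI contain the explicit formulas, and section VII treats the excursions. Three examples follow in sections VIII–X, and section XI concludes.

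## II. Jump-Diffusion Process with a possibly degenerate diffusion

### A. Free motion with drift $v$ and diffusion $D$; jumps with rate $\lambda$ and probability $\Pi$

Let $M$ be a compact Riemannian manifold of dimension $d$ without boundary. Between jumps, the position $x(t)$ follows the *free motion*

$$dz=X_0(z)\,dt+\sqrt2\sum_{p=1}^rX_p(z)\circ dB^p ,\tag{1}$$

where $X_0,\dots,X_r$ are arbitrary $C^\infty$ vector fields. Its Fokker–Planck current is $\rho v-D\nabla\rho$, with

$$D=\sum_pX_p\otimes X_p,\qquad v=X_0-\sum_p(\operatorname{div}X_p)X_p .$$

Jumps out of $y$ occur at a continuous rate $\lambda(y)>0$ and land according to

$$\Pi(dx|y)=\pi(x|y)\,m(dx).\tag{2}$$

Here $m$ is any probability measure and $\pi\ge0$ is continuous. We assume that some iterate $\pi^{(n_0)}$ of this kernel is everywhere positive. Resetting to an arbitrary law $m$ is the case $\pi=1$. The real line is included, as the circle $\mathbb R\cup\{\infty\}$, when the coefficients extend to infinity.

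The jump times are $t_1<t_2<\dots$, with $t_0=0$, and $N_T$ counts the jumps up to time $T$. An *excursion* is the path between two such times, together with its final jump. The initial law is $m$ unless indicated. A superscript $0$ refers to the free motion.

### B. Recurrence and regular measures

There are $t_*,c>0$ such that

$$P_x\big(t_{n_0}\le t_*,\ x(t_{n_0})\in\cdot\,\big)\ge c\,m\qquad\text{for all }x.\tag{3}$$

Indeed, for small $t_*$ the stochastic flow of (1) stays uniformly close to the identity on $[0,t_*]$ with probability at least $1/2$. On that event, the density in (3) is at least a positive constant times $\min\pi^{(n_0)}-o(1)$, by uniform continuity of $\pi$.

A measure is called *regular* if it is absolutely continuous with respect to

$$\psi=\int_0^\infty e^{-t}P^0_m(z(t)\in\cdot)\,dt .$$

The stochastic flow consists of diffeomorphisms. So when $m$ is equivalent to the volume, a measure is regular exactly when it has a density.

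## III. Large deviations at Level 2.5 in the presence of a condensate

### A. Empirical density $\rho$, current $j$ and jump-flow $Q$

The observable $\xi_T=(\rho_T,j_T,Q_T)$ is defined by

$$\rho_T(V)=\frac1T\int_0^TV(x(t))\,dt,\qquad j_T(\omega)=\frac1T\int_0^T\omega\circ dx,\qquad Q_T(F)=\frac1T\sum_{i\le N_T}F\big(x(t_i),x(t_i^-)\big).$$

The Stratonovich integral runs along the continuous pieces of the path. The functions $V$ and $F$ are continuous. The one-form $\omega$ is a finite combination of eigenforms of the Laplacian, that is, a trigonometric polynomial when $M$ is a circle. These test objects define the topology, which is metrizable.

We write $Q^+$ and $Q^-$ for the landing and departure marginals of $Q$, and $|Q|$ for its mass. With $\bar g(x,y)=g(x)-g(y)$, the stationarity constraint $\operatorname{div}j=Q^+-Q^-$ means

$$j(dg)+Q(\bar g)=0\tag{4}$$

for all finite combinations $g$ of eigenfunctions of the Laplacian.

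### B. The usual functional $I_{2.5}$

Set

$$\mathcal B\omega=\omega(v)+\operatorname{div}(D\omega),\qquad H_\omega=\mathcal B\omega+D(\omega,\omega),\qquad K_F(y)=\lambda(y)\int(e^{F(x,y)}-1)\,\Pi(dx|y).$$

By Itô's formula,

$$\exp\big\{T\,[\,j_T(\omega)+Q_T(F)-\rho_T(H_\omega+K_F)\,]\big\}\tag{5}$$

is a martingale. For a positive measure $\rho$ of any finite mass, define

$$I^D(\rho,j)=\sup_\omega\,[\,j(\omega)-\rho(H_\omega)\,],\qquad I^{\lambda,\Pi}(\rho,Q)=\sup_F\,[\,Q(F)-\rho(K_F)\,].$$

Let $I_{2.5}=I^D+I^{\lambda,\Pi}$ if (4) holds, and $I_{2.5}=\infty$ otherwise. On smooth densities in one dimension this is the functional of [2]:

$$I_{2.5}=\int\frac{(j-\rho v+D\rho')^2}{4D\rho}+\iint\Big[Q\ln\frac{Q}{\Pi\lambda\rho}-Q+\Pi\lambda\rho\Big].$$

If $D=0$, then $I^D$ only imposes $j=\rho v$. If $I^{\lambda,\Pi}$ is finite, then $Q\ll m\otimes\rho$. Rescaling $\omega$ gives

$$|j(\omega)-\rho(\mathcal B\omega)|^2\le4\,I^D(\rho,j)\,\rho(D(\omega,\omega)).\tag{6}$$

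Hence, when $I_{2.5}$ is finite, $j$ extends to all smooth forms and (4) extends to all smooth $g$.

### C. The complete rate function

The free motion started from $m$ defines

$$\Lambda_0(V,\omega)=\limsup_{t\to\infty}\frac1t\ln E^0_m\exp\Big(\int_0^tV(z)\,ds+\int_0^t\omega\circ dz\Big).$$

For a finite positive measure $\nu$ and a current $k$, put

$$J(\nu,k)=\sup\{\nu(V)+k(\omega):\ \Lambda_0(V,\omega)<0\}.\tag{7}$$

Adding a constant to $V$ adds it to $\Lambda_0$, so "$<0$" may be replaced by "$\le0$". No large deviation principle is assumed for the free motion.

**Theorem 1.** *The observable $\xi_T$ satisfies the large deviation principle at speed $T$, with the good convex rate function*

$$I(\rho,j,Q)=\min_{\nu,k}\big[\,I_{2.5}(\rho-\nu,\,j-k,\,Q)+\nu(\lambda)+J(\nu,k)\,\big].\tag{8}$$

*The minimum is over all currents $k$ and all measures $0\le\nu\le\rho$ such that $\rho-\nu$ is regular.*

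We call $\nu$ the *condensate*. It is the part of the density produced by very long excursions. It pays $\nu(\lambda)$ for avoiding jumps and $J$ for its spatial profile.

The martingale property gives $\Lambda_0(-H_\omega,\omega)=0$, so $J\ge I^D$. Also $\Lambda_0(V,\omega+dg)=\Lambda_0(V,\omega)$, so $J(\nu,k)<\infty$ forces $k(dg)=0$. The functional $I_{2.5}$ is a supremum of linear forms, hence subadditive. Whenever $J(\nu,k)<\infty$, we therefore have

$$I_{2.5}(\rho,j,Q)\le I_{2.5}(\rho-\nu,j-k,Q)+\nu(\lambda)+I^D(\nu,k).\tag{9}$$

Together with the choice $\nu=0$, $k=0$ in (8), this proves the formula of [2] on regular measures.

**Corollary.** *One has $I\ge I_{2.5}$, with equality whenever $\rho$ is regular.*

## IV. Proof of Theorem 1 via the separation of short and long excursions

For $A=(V,\omega,F)$, write $\langle A,\xi\rangle=\rho(V)+j(\omega)+Q(F)$ and $A_T=T\langle A,\xi_T\rangle$.

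### A. Existence of a convex rate function

This step is the classical subadditivity argument. The number of jumps is dominated by a Poisson process, and the martingale part of $\int\omega\circ dx$ has a bracket of bounded rate. Thus

$$\sup_xE_x\exp\Big(\sup_{s\le t}|A_s|\Big)\le e^{C_A(1+t)}\qquad\text{for every }A.\tag{10}$$

This gives exponential tightness.

Let $U(\xi,\epsilon)$ be a ball for a seminorm built from finitely many test objects, and let $p_T(U)=\inf_xP_x(\xi_T\in U)$. Apply (3) and the strong Markov property at $t_{n_0}$, and control the two end pieces by (10). This gives

$$p_{t+t_*}(U(\xi,2\epsilon))\ge c\,P_m(\xi_t\in U(\xi,\epsilon))-r_t ,$$

where $r_t$ decays faster than any exponential.

For convex $U$, the Markov property gives $p_{nt}(U)\ge p_t(U)^n$. A remaining piece of bounded duration is negligible by (10). Hence

$$\liminf_T\frac1T\ln p_T(U(\xi,3\epsilon))\ge\limsup_t\frac1t\ln P_m(\xi_t\in U(\xi,\epsilon)).$$

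By [15, Thm 4.1.11] and exponential tightness, the large deviation principle holds with a good rate function $I$. It is convex, because

$$p_{2T}\big(U(\tfrac{\xi+\xi'}2,\epsilon)\big)\ge p_T(U(\xi,\epsilon))\,p_T(U(\xi',\epsilon)).$$

By [15, Thm 4.5.10], $\Lambda(A)=\lim T^{-1}\ln Ee^{A_T}$ exists and $I$ is its Legendre transform. Since $\rho$ has mass one,

$$I(\xi)=\sup\{\langle A,\xi\rangle:\ \Lambda(A)<0\}.\tag{11}$$

### B. Every decomposition bounds $I$ from above

Fix $A$ with $\Lambda(A)<0$. Keeping only the paths without jumps shows that $\Lambda_0(V-\lambda,\omega)<0$. Therefore

$$\nu(V)+k(\omega)\le\nu(\lambda)+J(\nu,k).$$

By (11), it remains to show that $\sigma:=\langle A,\xi_1\rangle-I_{2.5}(\xi_1)\le0$ whenever $\xi_1=(\rho_1,j_1,Q)$ has $\rho_1$ regular and $I_{2.5}(\xi_1)$ finite. We truncate a supersolution, as in the theory of irreducible chains [9].

Consider the semigroup $P_t^Af(x)=E_x[e^{A_t}f(x(t))]$ on $C(M)$. Its generator $\mathcal L^A$ is a bounded perturbation of the generator of a diffusion with smooth vector fields. So $C^\infty(M)$ is a core, and Itô's formula gives

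$$e^{-g}\mathcal L^Ae^{g}=V+H_{\omega+dg}+K_{F+\bar g}.$$

The definition of $I_{2.5}$ and (4) yield $\rho_1(\mathcal L^Af/f)\ge\sigma$ for smooth $f>0$, and hence for every $f>0$ in the domain. Differentiating $\rho_1(\ln P_t^Af)$ in $t$ gives

$$\rho_1\Big(\ln\frac{P_1^Af}{f}\Big)\ge\sigma.\tag{12}$$

By uniform and then monotone approximation, (12) holds for all bounded lower semicontinuous $f\ge1$.

The function $u=\sum_{n\ge0}P_n^A1\ge1$ is lower semicontinuous and satisfies $P_1^Au\le u$. Since $\Lambda(A)<0$, we have $m(P_s^Au)<\infty$ for every $s$. So $u$ is finite $\psi$-almost everywhere, and therefore $\rho_1$-almost everywhere.

Take $f=\min(u,R)$. The ratio $P_1^Af/f$ is at most $1$ on $\{u\le R\}$, and at most $\|P_1^A1\|_\infty$ elsewhere. Then (12) gives $\sigma\le C\rho_1(u>R)$, which tends to $0$ as $R\to\infty$.

### C. An estimate for products over excursions

**Lemma 1.** *Give each completed excursion a weight $w'+w''$ with $w',w''\ge0$. Give the unfinished excursion at time $T$ a weight $w_s\ge0$, where $s$ is its duration. Let $\mathcal W_T$ be the product of all the weights. Assume that*

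$$\sup_xE_xw'\le1,\qquad E_mw''\le\epsilon,\qquad\sup_sE_m[w_s;\,t_1>s]<\infty .$$

*Assume also that changing only the landing point changes $w'+w''$ by at most a factor $C_0$. Put $C=C_0\max\pi$. If $1+C\epsilon<e^\delta$, then $\sup_TE[e^{-\delta N_T}\mathcal W_T]<\infty$.*

*Proof.* Let $\mu_n(dt,dx)$ be the law of $(t_n,x(t_n))$ weighted by the first $n$ weights. The last assumption gives $\mu_n(dt,dx)\le C\mu_n(dt,M)\,m(dx)$. Hence $|\mu_{n+1}|\le(1+C\epsilon)|\mu_n|$. By the same density bound, $E[\mathcal W_T;N_T=n]$ is at most a constant times $|\mu_n|$. Summing a geometric series finishes the proof. ∎

Now fix $\xi=(\rho,j,Q)$ with $I(\xi)<\infty$. Choose neighbourhoods $U_n$ shrinking to $\xi$ and times $T_n\to\infty$ such that the events $\mathcal E_n=\{\xi_{T_n}\in U_n\}$ satisfy $-\ln P(\mathcal E_n)\le T_n(I(\xi)+1/n)$. Whenever Lemma 1 applies, Jensen's inequality gives

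$$\limsup_n\frac1{T_n}E[\ln\mathcal W_{T_n}\mid\mathcal E_n]\le I(\xi)+\delta|Q|.\tag{13}$$

### D. Construction of an optimal decomposition

For an integer $L$, call an excursion *short* if its duration within $[0,T]$ is at most $L$, and *long* otherwise. Let $\rho_T^L,j_T^L,Q_T^L$ be the contributions of the short excursions to $\xi_T$.

Fix $\omega$, $F$, $\delta>0$, and a pair $(V,\eta)$ with $\Lambda_0(V,\eta)<0$. We choose the weights as follows.

- On short excursions, $w'$ is the factor contributed to the martingale (5). On long ones it is zero. Optional stopping gives $E_xw'\le1$.
- On long excursions, $w''=\exp(\int(V+\lambda)\,dt+\int\eta\circ dx)$. On short ones it is zero.

The factor $e^{\int\lambda}$ cancels the survival probability, so

$$E_mw''\le\max\lambda\int_L^\infty E_m^0\,e^{\int_0^\tau V\,ds+\int_0^\tau\eta\circ dz}\,d\tau\longrightarrow0\qquad(L\to\infty).$$

The unfinished excursion is weighted by the same rule. Lemma 1 then applies for all $L$ above a threshold that does not depend on $\omega$, and

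$$\frac1T\ln\mathcal W_T=j_T^L(\omega)+Q_T^L(F)-\rho_T^L(H_\omega+K_F)+(\rho_T-\rho_T^L)(V+\lambda)+(j_T-j_T^L)(\eta).\tag{14}$$

*Limits.* Use (13) with $\pm\omega$, $F=0$, $V=-1$, $\eta=0$ and $\delta=1$. It bounds the conditional mean of $j^L_{T_n}(\omega)$ as $n\to\infty$, uniformly in large $L$. By diagonal extraction, the conditional means of $(\rho^L_{T_n},j^L_{T_n},Q^L_{T_n})$ converge to some $(\rho^L,j^L,Q^L)$ for every large $L$. Along a subsequence $L\to\infty$, we then have $\rho^L\uparrow\rho_1\le\rho$ and $j^L\to j_1$. There are at most $T/L$ long excursions, so $Q^L\to Q$.

*Stationarity.* The increments of $g$ over all excursions telescope. Removing the long ones gives

$$|j_T^L(dg)+Q_T^L(\bar g)|\le2\|g\|_\infty(1/T+1/L).$$

Hence $(j_1,Q)$ satisfies (4).

*Regularity.* Let $S$ be compact with $\psi(S)=0$, and let $R>0$. Choose a continuous function $0\le V'\le R$, equal to $R$ on $S$, with $\psi(V')$ as small as we wish. For an excursion of duration $\tau$, take

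$$w'=1,\qquad w''=1_{\tau\le L}\big(e^{\int V'dt}-1\big),\qquad\text{so that}\quad E_mw''\le e^{(R+1)L}\psi(V').$$

Then (13) with $\delta=1$ gives $R\,\rho^L(S)\le I(\xi)+|Q|$. Since $R$ is arbitrary, $\rho^L(S)=0$. So each $\rho^L$ is regular, and so is their increasing limit $\rho_1$.

*Cost.* Put $\nu=\rho-\rho_1$ and $k=j-j_1$. In (13) and (14), let $n\to\infty$, then $L\to\infty$, then $\delta\to0$. We obtain

$$[\,j_1(\omega)-\rho_1(H_\omega)\,]+[\,Q(F)-\rho_1(K_F)\,]+\nu(\lambda)+[\,\nu(V)+k(\eta)\,]\le I(\xi).$$

The pair $(\nu,k)$ does not depend on the test objects, so the three brackets can be maximized separately. This decomposition therefore costs at most $I(\xi)$. With subsection B, this proves (8). ∎

## V. Explicit rate function in one dimension for any $D(x)\ge0$

Let $M$ be a circle and let $m$ be equivalent to Lebesgue measure. Let $\mathcal Z=\{a:v(a)=D(a)=0\}$. All the fields in (1) vanish on $\mathcal Z$. For $a\in\mathcal Z$, set

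$$b_a=v'(a)+\tfrac12D''(a),\qquad c_a=\tfrac12D''(a),\qquad\alpha_a=\liminf_{r\to0}\frac{\ln m([a-r,a+r])}{\ln r}.$$

Here $b_a=X_0'(a)$ is the Lyapunov exponent at $a$, and $c_a=\sum_pX_p'(a)^2$. The exponent $\alpha_a$ equals $1$ when $m$ has a continuous positive density.

**Theorem 2.** *Assume $\alpha_a<\infty$ for all $a\in\mathcal Z$. Then*

$$I(\rho,j,Q)=I_{2.5}(\rho,j,Q)+\sum_{a\in\mathcal Z}\gamma(a)\,\rho(\{a\}),\tag{15}$$

*where*

$$\gamma(a)=\max_{0\le\theta\le\alpha_a}(\theta b_a-\theta^2c_a)=\begin{cases}0,&b_a\le0,\\ b_a^2/(4c_a),&0<b_a\le2\alpha_ac_a,\\ \alpha_ab_a-\alpha_a^2c_a,&b_a>2\alpha_ac_a.\end{cases}$$

In the second regime, the noise alone holds the particle near $a$. In the third, the particle also lands exponentially close to $a$. Without diffusion, $\gamma(a)=\alpha_a\max(v'(a),0)$.

### A. Lower bound via singular test functions

Powers of the distance to a fixed point are a standard tool for moment Lyapunov exponents [16]. Take finitely many points $a_i$ with $\gamma(a_i)>0$, and numbers $0<\theta_i<\alpha_{a_i}$. Let $\Phi\ge0$ be smooth on $(0,\infty)$, equal to $-\ln s$ for $s\le1/2$ and to $0$ for $s\ge1$. For small $r$, put

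$$g_r(x)=\sum_i\theta_i\,\Phi(|x-a_i|/r),\qquad V_r=-H_{\omega+dg_r}.$$

Near $a_i$, the functions $v$, $D'$ and $\sqrt D$ are $O(|x-a_i|)$. So $V_r$ is bounded uniformly in $r$, and it extends continuously with $V_r(a_i)=\theta_ib_{a_i}-\theta_i^2c_{a_i}$. Elsewhere $V_r\to-H_\omega$ as $r\to0$. Note also that $H_\omega=0$ on $\mathcal Z$.

The free motion started off the $a_i$ never reaches them, since the stochastic flow fixes these points. The positive local martingale associated with $\omega+dg_r$, together with $g_r\ge0$, gives

$$E_m^0\exp\Big(\int_0^tV_r\,ds+\int_0^t\omega\circ dz\Big)\le m(e^{g_r})<\infty .$$

Thus $\Lambda_0(V_r,\omega)\le0$. Insert this pair in (7), let $r\to0$, and optimize over $\omega$, the $a_i$ and the $\theta_i$:

$$J(\nu,k)\ge I^D(\nu,k)+\sum_a\gamma(a)\,\nu(\{a\}).$$

In (8), the measures $\nu$ and $\rho$ have the same atoms. So (9) proves "$\ge$" in (15).

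### B. Cost of remaining near a point of $\mathcal Z$

We claim that

$$\Lambda_0(V,\omega)\ge V(a)-\gamma(a)\qquad(a\in\mathcal Z).\tag{16}$$

Let $\theta$ be a maximizer in the definition of $\gamma(a)$. Put $\beta=b_a-2c_a\theta$ and $\beta_+=\max(\beta,0)$. If $\beta>0$ then $\theta=\alpha_a$, and if $\beta<0$ then $\theta=0$. In all cases $\gamma(a)=\alpha_a\beta_++c_a\theta^2$.

Define a new law on $[0,t]$ in two steps. Condition the initial point on $|z(0)-a|\le e^{-(\beta_++2\epsilon)t}$, and give $B^p$ the drift $-\sqrt2\,\theta X_p'(a)$. Along a sequence $t\to\infty$ that realizes the liminf defining $\alpha_a$, the relative entropy of this law is

$$\mathrm{Ent}=t\,[\gamma(a)+2\epsilon\alpha_a+o(1)].$$

Fix a small $r$. While $|z-a|\le r$, the process $\ln|z-a|$ has drift at most $\beta+\epsilon$ under the new law, and its bracket has bounded rate. So the event $\mathcal E=\{\sup_{s\le t}|z(s)-a|\le r\}$ has new probability $\tilde P(\mathcal E)\to1$. The entropy inequality gives

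$$\ln P_m^0(\mathcal E)\ge-(\mathrm{Ent}+\ln2)/\tilde P(\mathcal E).$$

On $\mathcal E$, the integral $\int\omega\circ dz$ is bounded, because $\omega$ is exact near $a$. Also $V$ stays close to $V(a)$. Letting $r\to0$ and then $\epsilon\to0$ proves (16).

### C. Structure of the singular part of $\rho$

Assume $I_{2.5}(\xi)<\infty$, and let $\rho=\rho_{ac}+\rho_s$ be the Lebesgue decomposition. We show that $\rho_s$ is carried by $\mathcal Z$ and that $Q^-$ has a density. We use the following fact [17, Prop. 3.92]: if both one-sided limits of a function of bounded variation vanish at every point of a Borel set, then its derivative has no mass on that set.

By (6) and the Riesz theorem, there is $u\in L^2(\rho)$ such that, as distributions,

$$j=(v+D'+\sqrt D\,u)\rho-(D\rho)'.\tag{17}$$

By (4), $j$ is a function of bounded variation. Then so is $D\rho$, by (17). In particular, $\rho$ has a density on $\{D>0\}$.

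If $D(a)=0$, the measure $D\rho$ gives mass $O(r^2)$ to $[a-r,a+r]$. So the one-sided limits of $D\rho$ vanish at $a$. Restricting (17) to $\{D=0\}$ therefore leaves $v\rho=j\,dx$. Hence $\rho$ has a density off $\mathcal Z$.

For $a\in\mathcal Z$, test (17) against $r^{-1}\phi((x-a)/r)$, where $\phi$ is smooth, supported in $(1,2)$, and of integral one. The left side tends to $j(a^+)$. The right side is at most $C\int_{(a+r,a+2r)}(1+|u|)\,d\rho$ in absolute value, which tends to $0$. The same argument applies to $j(a^-)$.

So $j'=Q^+-Q^-$ has no mass on $\mathcal Z$. Since $Q^+\ll m$ and $Q^-\ll\rho$, the measure $Q^-$ has a density.

It follows that $I_{2.5}(\xi)=I_{2.5}(\rho_{ac},j,Q)+\rho_s(\lambda)$. By (16), $J(\rho_s,0)\le\int\gamma\,d\rho_s$. The set $\{\gamma>0\}$ is countable, because it consists of simple zeros of $X_0$. The choice $(\nu,k)=(\rho_s,0)$ in (8) now proves "$\le$" in (15). ∎

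## VI. Explicit rate function for jump-drift processes $D=0$ in any dimension

Let $D=0$, and let $m$ have a density bounded above and below by positive constants. Let $\varphi_t$ be the flow of $v$, and put $f=\varphi_1$.

A condensate of finite cost is invariant under the flow and has $k=\nu v$. Writing $\Lambda_0(V)=\Lambda_0(V,0)$, its cost is

$$J(\nu):=J(\nu,\nu v)=\sup\{\nu(V):\Lambda_0(V)<0\}.$$

For an invariant probability measure $\nu$, let $h(\nu)$ be the Kolmogorov–Sinai entropy of $f$. Let $\chi^+(\nu)$ be the $\nu$-average of the sum of the positive Lyapunov exponents. The *Pesin defect* is

$$\Delta(\nu)=\chi^+(\nu)-h(\nu).$$

We extend it homogeneously to finite measures. It is additive, and it is nonnegative by Ruelle's inequality.

### A. Tame drifts and the resulting rate function

Let $\kappa_n$ be the smallest constant with the following property. Along every orbit segment $x,fx,\dots,f^nx$, and for all tangent vectors $g_i$ at $f^ix$, the forced linear equation

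$$\zeta_i=Df\,\zeta_{i-1}+g_i\qquad(1\le i\le n)\tag{18}$$

has a solution with $\sum_{i=0}^n|\zeta_i|^2\le\kappa_n^2\sum_{i=1}^n|g_i|^2$. The initial value $\zeta_0$ is free. The sequence $\kappa_n$ is nondecreasing and grows at most exponentially.

We call $v$ *tame* if

$$\sum_l2^{-l}\ln\kappa_{2^l}<\infty .$$

For instance, $\kappa_n=O(e^{n^s})$ with $s<1$ suffices. Polynomial bounds for (18) appear in shadowing theory [18].

**Theorem 3.** *For every smooth drift, if $I_{2.5}(\xi)<\infty$, then the singular part $\rho_s$ of $\rho$ is invariant under the flow, and*

$$I_{2.5}(\xi)\le I(\xi)\le I_{2.5}(\xi)+\Delta(\rho_s).\tag{19}$$

*If $v$ is tame, then $J=\Delta$ on invariant measures, and*

$$I(\xi)=I_{2.5}(\xi)+\chi^+(\rho_s)-h(\rho_s).\tag{20}$$

The following drifts are tame.

(i) *Drifts with a continuous invariant splitting $TM=E^-\oplus E^+$ for which $\|Df^n|_{E^-}\|$ and $\|Df^{-n}|_{E^+}\|$ grow at most polynomially.* One solves (18) forwards in $E^-$ and backwards in $E^+$. This class contains Anosov flows, partially hyperbolic flows with polynomial central growth in both time directions, and homogeneous flows on compact quotients of Lie groups.

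(ii) *All structurally stable drifts.* These have Lipschitz shadowing [19]: for small $\epsilon$, every $\epsilon$-pseudo-orbit lies within $C\epsilon$ of a true orbit, after a time change whose slope is within $C\epsilon$ of $1$. We linearize this property, as in [20].

Given $|g_i|\le1$, let $\eta_i$ solve (18) with $\eta_0=0$. For small $\epsilon$, the points $y_i=\exp_{f^ix}(\epsilon\eta_i)$ satisfy $\operatorname{dist}(y_i,fy_{i-1})\le2\epsilon$. So there are $|\zeta|\le C$ and $|s_i|\le Ci$ such that $y_i$ is within $C\epsilon$ of $\varphi_{i+\epsilon s_i}(\exp_x\epsilon\zeta)$. Letting $\epsilon\to0$ along a subsequence gives

$$|\eta_i-Df^i\zeta-s_iv(f^ix)|\le C .$$

Thus $\zeta_i=\eta_i-Df^i\zeta$ solves (18) with $|\zeta_i|\le C'(1+i)$, and $\kappa_n=O(n^{3/2})$.

(iii) *Products of tame drifts*, since (18) then decouples.

### B. The inequality $J\le\Delta$ for every smooth drift

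This step follows Young [14]. Let $B_n(x,\epsilon)=\{y:\operatorname{dist}(f^ix,f^iy)\le\epsilon\text{ for }0\le i\le n\}$. For an $f$-ergodic probability measure $\nu$, we use two known facts.

- On a set of positive $\nu$-measure, $\limsup_n-\frac1n\ln m(B_n(x,\epsilon))\le\chi^+(\nu)$ for every $\epsilon>0$. See [14] and [21, Prop. 3.2].
- For $\nu$-almost every $x$, $\lim_{\epsilon\to0}\liminf_n-\frac1n\ln\nu(B_n(x,\epsilon))=h(\nu)$. See [22].

Put $V_1=\int_0^1V\circ\varphi_s\,ds$, and fix $\delta>0$. These facts and Birkhoff's theorem provide an arbitrarily small $\epsilon$ and a set $S$ with $\nu(S)>0$ such that, for all large $n$ and all $x\in S$,

$$\nu(B_n(x,2\epsilon))\le e^{-n(h-\delta)},\qquad m(B_n(x,\epsilon))\ge e^{-n(\chi^++\delta)},\qquad\int_0^nV(\varphi_sx)\,ds\ge n(\nu(V_1)-\delta).$$

A maximal $(n,2\epsilon)$-separated subset of $S$ has at least $\nu(S)e^{n(h-\delta)}$ points, and their balls $B_n(x,\epsilon)$ are disjoint. Summing over these balls and letting $\epsilon,\delta\to0$ gives $\Lambda_0(V)\ge\nu(V_1)+h(\nu)-\chi^+(\nu)$.

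Integrating over the $f$-ergodic components of a flow-invariant probability measure $\nu$ yields

$$\Lambda_0(V)\ge\nu(V)-\Delta(\nu),\qquad\text{hence}\qquad J(\nu)\le\Delta(\nu).\tag{21}$$

### C. The Jacobian of the whole orbit is almost additive

The Jacobian of the map $x\mapsto(x,fx,\dots,f^nx)$ is $e^{\ell_n(x)}$, where

$$\ell_n(x)=\frac12\ln\det\sum_{i=0}^n(Df^i_x)^*Df^i_x .$$

**Lemma 2.** *Let $v$ be tame and let $\delta>0$. There are a continuous function $\chi_\delta$ and a constant $C$ such that, for all $x$ and $n$,*

$$\Big|\ell_n(x)-\int_0^n\chi_\delta(\varphi_sx)\,ds\Big|\le\delta n+C.\tag{22}$$

*Moreover, $|\chi^+(\nu)-\nu(\chi_\delta)|\le\delta$ for every invariant probability measure $\nu$.*

*Proof.* Let $S_n(x)$ be the linear map $(\zeta_0,\dots,\zeta_n)\mapsto(\zeta_i-Df\zeta_{i-1})_{1\le i\le n}$. Its last $n$ block columns form a triangular matrix of determinant one. Multiplying on the left by the inverse of that matrix turns $S_n$ into $(-G\mid\mathrm{Id})$, where $G$ is the column $(Df^i)_{1\le i\le n}$. Hence

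$$\det S_nS_n^*=\det(\mathrm{Id}+GG^*)=\det(\mathrm{Id}+G^*G)=e^{2\ell_n}.$$

By the definition of $\kappa_n$, the spectrum of $S_nS_n^*$ lies in $[\kappa_n^{-2},C_1^2]$, where $C_1=1+\max\|Df\|$.

The matrix $S_{n+n'}S_{n+n'}^*$ has diagonal blocks $S_n(x)S_n(x)^*$ and $S_{n'}(f^nx)S_{n'}(f^nx)^*$. These are coupled only through the column of $\zeta_n$, so the off-diagonal part has rank at most $2d$. Relative to its block-diagonal part, the matrix therefore has at most $2d$ eigenvalues different from $1$. Each lies between $(C_1\kappa_{n+n'})^{-2}$ and $(C_1\kappa_{n+n'})^{2}$. Taking determinants gives

$$|\ell_{n+n'}(x)-\ell_n(x)-\ell_{n'}(f^nx)|\le e(n+n'),\qquad e(n):=2d\ln(C_1\kappa_n).$$

Take $N=2^K$ and merge $q$ consecutive blocks of length $N$ pairwise, in successive rounds. Round $l$ involves at most $2q/2^l$ mergers, each of length at most $2^lN$. So

$$\Big|\ell_{qN}(x)-\sum_{i<q}\ell_N(f^{iN}x)\Big|\le2qN\sum_{l>K}2^{-l}e(2^l).$$

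By tameness, the right side is at most $\delta qN$ for large $K$.

Now put $q=\lfloor n/N\rfloor$. For $0\le s\le N$, the difference $\ell_{qN}(\varphi_sx)-\ell_n(x)$ is bounded in terms of $N$ only, because $f$ commutes with $\varphi_s$. Averaging the last display over the starting points $\varphi_sx$ gives (22) with $\chi_\delta=\ell_N/N$.

At a Lyapunov regular point with exponents $\chi_l$, write $\zeta$ in an Oseledets basis, with coordinates $\zeta^{(l)}$. The quadratic form $\sum_{i\le n}|Df^i\zeta|^2$ is then within a factor $e^{o(n)}$ of $\sum_le^{2n\max(\chi_l,0)}(\zeta^{(l)})^2$. Hence $\ell_n/n$ tends almost everywhere to the sum of the positive exponents. Integrating (22) against $\nu$ proves the last claim. ∎

### D. The inequality $J\ge\Delta$ for tame drifts

We use the reparametrization theorem of Yomdin and Gromov [23]. For a $C^\infty$ map $f$ and any $\delta>0$, there are $\epsilon_0>0$ and $C$ with the following property. Every ball $B_n(x,\epsilon_0)$ is covered by the images of at most $Ce^{\delta n}$ maps $\sigma:[0,1]^d\to M$ of class $C^1$ with $\|D(f^i\circ\sigma)\|\le1$ for $0\le i\le n$. Related applications to volume integrals appear in [24].

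For each such map,

$$e^{\ell_n\circ\sigma}\,|\operatorname{Jac}\sigma|=\Big[\det\sum_{i=0}^nD(f^i\circ\sigma)^*D(f^i\circ\sigma)\Big]^{1/2}\le(n+1)^{d/2}.$$

For $\epsilon\le\epsilon_0$, the area formula therefore gives

$$\int_{B_n(x,\epsilon)}e^{\ell_n}\,dm\le C(n+1)^{d/2}e^{\delta n}.$$

Cover $M$ by the balls centred on a maximal $(n,\epsilon)$-separated set $S$. By (22),

$$\int e^{\int_0^nV\circ\varphi_s\,ds}\,dm\le C(n+1)^{d/2}e^{2\delta n}\sum_{x\in S}\ \sup_{B_n(x,\epsilon)}e^{\int_0^n(V-\chi_\delta)\circ\varphi_s\,ds}.$$

As $\epsilon\to0$, the growth rate of the sum is at most the topological pressure of $V-\chi_\delta$. The variational principle for flows and Lemma 2 give

$$\Lambda_0(V)\le\sup_\nu\,[\,\nu(V)+h(\nu)-\chi^+(\nu)\,]+3\delta .$$

With (21), we obtain

$$\Lambda_0(V)=\sup_\nu\,[\,\nu(V)-\Delta(\nu)\,],\tag{23}$$

where $\nu$ runs over the invariant probability measures.

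By Lemma 2, $\chi^+$ is continuous. The entropy is upper semicontinuous for $C^\infty$ maps [25]. So $\Delta$ is affine and lower semicontinuous, and convex duality applied to (23) gives $J=\Delta$.

### E. Structure of the singular part of $\rho$ and end of the proof

Assume $I_{2.5}(\xi)<\infty$. Applying (4) to $g\circ\varphi_s$ and integrating in $s$ gives

$$(\varphi_t)_*\rho-\rho=\int_0^t(\varphi_s)_*(Q^--Q^+)\,ds.\tag{24}$$

Let $\mathcal N$ be a Borel set of zero volume that carries $\rho_s$. Let $\mathcal N'$ be the set of points whose full orbit spends a positive time in $\mathcal N$. This set is invariant, and it has zero volume by Fubini's theorem.

The averages $t^{-1}\int_0^t(\varphi_s)_*\rho\,ds$ vanish on $\mathcal N\setminus\mathcal N'$. By (24), they converge to $\rho$ in total variation as $t\to0$. Hence $\rho_s$ is the restriction of $\rho$ to $\mathcal N'$.

Evaluating (24) on $\mathcal N'$ gives $Q^-(\mathcal N')=Q^+(\mathcal N')=0$. Restricting (24) to $\mathcal N'$ then shows that $\rho_s$ is invariant. It follows that

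$$I_{2.5}(\xi)=I_{2.5}(\rho_{ac},\rho_{ac}v,Q)+\rho_s(\lambda).$$

The choice $\nu=\rho_s$ in (8), together with (21) and the Corollary, proves (19).

Finally, let $v$ be tame. Any condensate $\nu$ of finite cost in (8) is invariant and has singular part $\rho_s$. So $J(\nu)=\Delta(\rho_s)+\Delta(\nu-\rho_s)\ge\Delta(\rho_s)$. Inequality (9), in which $I^D(\nu,\nu v)=0$, now gives (20). ∎

## VII. Large deviations for the excursions between jumps in the presence of a condensate

We return to the general setting of section II. Define

$$q_T=\frac1T\sum_{i\le N_T}\delta_{(t_i-t_{i-1},\ x(t_i^-),\ x(t_{i-1}))}.$$

This is a measure in $(\tau,y,x)\in[0,\infty)\times M\times M$. We use the weak topology on the finite measures with $q(\tau):=\int\tau\,dq\le1$.

Let $W(d\tau,dy|x)$ be the law of $(t_1,x(t_1^-))$ under $P_x$. The functional of [2] is

$$\mathcal I(Q,q)=\int\ln\frac{dQ}{d(\Pi Q^-)}\,dQ+\int\ln\frac{dq}{d(WQ^+)}\,dq .$$

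It is infinite unless these densities exist and the marginals of $q$ in $x$ and $y$ are $Q^+$ and $Q^-$. In [2] it comes with the constraint $q(\tau)=1$. That constraint has to be replaced by a finite cost.

**Theorem 4.** *(a) For any $D$, the pair $(Q_T,q_T)$ satisfies the large deviation principle with the good rate function*

$$\mathcal I(Q,q)+\Gamma\,[1-q(\tau)],\qquad\Gamma=-\Lambda_0(-\lambda,0).$$

*(b) For $D=0$, the triple $(\rho_T,Q_T,q_T)$ satisfies it with the good rate function*

$$\mathcal I(Q,q)+\nu(\lambda)+J(\nu,\nu v),\qquad\nu=\rho-\int dq\int_0^\tau\delta_{\varphi_sx}\,ds .$$

*This is infinite unless $\nu$ is nonnegative and invariant.*

For a tame drift and $m$ as in section VI, (23) gives $\Gamma=\min_\nu[\nu(\lambda)+\Delta(\nu)]$, and $J=\Delta$ in (b).

*Proof.* In case (a), let $V$ range over the constants, and put $\rho(V)=V$ and $\tilde V=V\tau$. In case (b), let $V$ range over $C(M)$, and put $\tilde V=\int_0^\tau V(\varphi_sx)\,ds$. In both cases the claimed rate is $\mathcal I+\mathcal J$, where

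$$\mathcal J=\sup\{\rho(V)-q(\tilde V):\ \Lambda_0(V-\lambda,0)<0\}.$$

*Existence.* Section IV A applies with $A=(V,F,G)$, where $G$ is a bounded continuous test function for $q$. Joining two time blocks changes $Tq_T(G)$ by at most $2\|G\|_\infty$, which is negligible for long blocks. Sets of bounded mass with $q(\tau)\le1$ are tight. So the principle holds with a convex rate $I$ given by (11). The marginal constraints hold up to $O(1/T)$, and so they hold exactly wherever $I$ is finite.

*Proof of $I\le\mathcal I+\mathcal J$.* Let $\Lambda(A)<0$ and $\mathcal I<\infty$. As before, $\Lambda_0(V-\lambda,0)<0$, so $\rho(V)-q(\tilde V)\le\mathcal J$.

Put $\mathcal Kf(x)=E_x[e^{A_{t_1}}f(x(t_1))]$ and $u=\sum_{n\ge0}\mathcal K^n1$. The jump rate is bounded, so

$$m(u)\le1+C\int_0^\infty Ee^{A_t}\,dt<\infty .$$

Since $\Pi\le Cm$, the Gibbs inequality for $Q$ gives $Q^+(\ln u)<\infty$. Now take $f=\min(u,R)$, and apply the Gibbs inequality first to $Q$ and then to $q$:

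$$Q(F)+q(G+\tilde V)-\mathcal I\le Q^+\Big(\ln\frac{\mathcal Kf}{f}\Big)\le Q^+(1_{u>R}\ln u).$$

The right side tends to $0$ as $R\to\infty$. Hence $\rho(V)+Q(F)+q(G)\le\mathcal I+\mathcal J$, as required.

*Proof of $I\ge\mathcal I+\mathcal J$.* Let $\Lambda_0(V-\lambda,0)<0$. Let $F$ and $G$ be bounded and continuous, and normalized by $\Pi e^F=We^G=1$. Apply Lemma 1 with

$$w'=1_{\tau\le L}\,e^{F+G},\qquad w''=1_{\tau>L}\,e^{\tilde V}.$$

The unfinished excursion has weight $1$ if it is short and $e^{\int V}$ if it is long. For large real $L$ with $q(\{\tau=L\})=0$, inequality (13) becomes

$$Q(F)+q(G)+\rho(V)-q(\tilde V1_{\tau\le L})\le I+\delta|Q|+O(1/L).$$

Let $L\to\infty$ and then $\delta\to0$. Any bounded continuous $F$ and $G$ can be normalized by subtracting the continuous functions $\ln\Pi e^F$ and $\ln We^G$. So the variational formula for relative entropy shows that the supremum over $F$ and $G$ produces $\mathcal I$. The supremum over $V$ produces $\mathcal J$. ∎

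## VIII. Example: jump-drift process $[v(x)=\sin x,\ \lambda(x)=\lambda]$ with uniform resetting

On the circle, Theorem 2 gives

$$I=I_{2.5}+\rho(\{0\}).$$

The measure $\delta_0$ therefore costs $\lambda+1$, whereas $I_{2.5}$ and the Donsker–Varadhan functional both give $\lambda$.

An exact identity confirms that a correction is needed. An excursion of duration $\tau$ from $x$ contributes the factor $\varphi_\tau'(x)$ to $\exp\int\cos x(t)\,dt$, and this factor has uniform average $1$. Conditioning on the jump times gives

$$E\exp\int_0^T\cos x(t)\,dt=1\qquad\text{for all }T .$$

So the true rate function must be at least $\rho(\cos)$. For $\lambda<1$, the uncorrected value at $\delta_0$ violates this bound.

## IX. Example: jump-diffusion $[D(x)=D,\ v(x)=-x,\ \lambda(x)=\lambda]$ with heavy-tailed resetting

Consider this process on the line. Let the reset density be positive, with tails of order $|x|^{-1-\mu}$. In the coordinate $s=1/x$, the fields are $X_0=s\,\partial_s$ and $X_1=-\sqrt D\,s^2\partial_s$. They are smooth on the circle $\mathbb R\cup\{\infty\}$, and

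$$\mathcal Z=\{\infty\},\qquad b_\infty=1,\qquad c_\infty=0,\qquad\alpha_\infty=\mu .$$

Theorem 2 gives

$$I=I_{2.5}+\mu\,\rho(\{\infty\}).$$

Mass can thus escape to infinity at the finite cost $\lambda+\mu$ per unit, although the steady state is normalizable and $D$ is constant. A normalizable steady state does not by itself justify the constraint $\int\rho\,dx=1$.

## X. Example: jump-drift processes near saddle points

Let $v=-\nabla U$ be a Morse–Smale gradient field, with $m$ as in section VI. This field is structurally stable. Its invariant measures are carried by the critical points and have zero entropy. By Theorem 3, the extra cost of unit mass at a critical point is the sum of the absolute values of the negative eigenvalues of the Hessian there.

Some condition such as tameness is necessary, as a classical example shows. On the two-sphere, take a hyperbolic saddle $a$ with $\operatorname{div}v(a)<0$ and a homoclinic loop. The loop attracts an open set of orbits whose time averages converge to $\delta_a$. Jensen's inequality on that set gives $\Lambda_0(V)\ge V(a)$. Hence

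$$J(\delta_a)=0<\Delta(\delta_a).$$

At $\rho=\delta_a$, it is the left inequality in (19) that is an equality. For general drifts, the cost of a condensate is therefore not determined by its Lyapunov exponents and its entropy.

## XI. Conclusion

The Level 2.5 functional of [2] is the true rate function on regular measures, in any dimension and for any degeneracy of the noise. The complete rate function (8) also contains the cost of a condensate, which is explicit in one dimension (15) and for tame drifts (20). The same cost replaces the constraint on the total duration of the excursions.

The proofs use a compact or compactified state space and the form (2) of the jump kernel. They do not cover deterministic jump maps such as $x=\gamma y$, or translation-invariant jumps on the whole line, which also appear in [2]. For drifts that are not tame, we have only the variational formula (7) and the bounds (19). For degenerate diffusions in dimension two or more, we have only (7).
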